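\documentclass[12pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
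\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\dist}{\mathsf{dist}}
\renewcommand{\Re}{\mathsf{Re}\,}
\renewcommand{\Im}{\mathsf{Im}\,}

\begin{document}

\title[Sharp asymptotics of magnetic Sobolev constants]{Sharp semiclassical asymptotics\\ of magnetic Sobolev constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal remainder in the asymptotic formula of Fournais and Raymond for the magnetic Sobolev constant of a planar domain with Dirichlet conditions and a positive magnetic field. Their leading term is a lower bound for every value of the semiclassical parameter $h$, and for every exponent $p>2$ we describe the constant to all orders in $h$. The relative remainder is of order $h$ for a non-degenerate interior well, of order $\sqrt{h|\ln h|}$ for a generic minimum on the boundary, and exponentially small, with a rate given by the inradius, for a constant field. We also obtain a two-term formula when the field vanishes along a curve.
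\end{abstract}
\maketitle

\section{Preliminary considerations and main results}

Let $\Omega\subset\R^2$ be open, let $\A=(A_1,A_2)$ be a smooth vector potential on $\Omega$ and let $\B=\partial_1A_2-\partial_2A_1$ be its magnetic field. For $p\in[2,+\infty)$ and $h>0$, the object of this paper is the magnetic Sobolev constant
\begin{equation}\label{inf}
\lambda(\Omega,\A,p,h)=\inf_{\psi\in\mathcal C_0^\infty(\Omega),\,\psi\neq0}\frac{\mathcal Q_{h,\A}(\psi)}{\|\psi\|_p^2},\qquad \mathcal Q_{h,\A}(\psi)=\int_\Omega|(-ih\nabla+\A)\psi|^2\dx\x,
\end{equation}
where $\|\cdot\|_p$ is the $\sL^p$-norm. We write $Q_\A=\mathcal Q_{1,\A}$, and functions on $\Omega$ are extended by zero. We call $\A$ \emph{smooth on $\overline\Omega$} if it is the restriction of a smooth potential on $\R^2$ whose field is bounded together with all its derivatives. If this holds and $\Omega$ is bounded, the infimum is attained in $\sH^1_0(\Omega)$. We will often use the classical inequalities (see \cite{FH})
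\begin{equation}\label{basic}
h\big|\nabla|\psi|\big|\leq|(-ih\nabla+\A)\psi|\quad\text{a.e.},\qquad \mathcal Q_{h,\A}(\psi)\geq h\left|\int_\Omega\B|\psi|^2\dx\x\right|.
\end{equation}

\begin{definition}
For $k\in\{0,1\}$, $\lambda^{[k]}(p)$ is the value of \eqref{inf} when $\Omega=\R^2$, $h=1$ and $\B(\x)=x_1^k$. For $k=0$ we use the gauge $\A^0(\y)=\frac12\y^\perp$, where $\y^\perp=(-y_2,y_1)$.
\end{definition}

\subsection{Motivations and context}
Suppose that $\Omega$ is bounded and that $b_0=\min_{\overline\Omega}\B>0$. We define $\mu(h)$ and the relative remainder $\rho(h)$ by
\[
\mu(h)=h^{\frac2p-2}\lambda(\Omega,\A,p,h)=\big(1+\rho(h)\big)\lambda^{[0]}(p)\,b_0^{\frac2p}.
\]
After the qualitative analysis of Di Cosmo and Van Schaftingen \cite{DCVS}, Fournais and Raymond proved in \cite[Theorem 1.4]{FR} that
\begin{equation}\label{FRbound}
-Ch^{\frac18}\leq\rho(h)\leq Ch^{\frac12}
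\end{equation}
when $b_0$ is attained in $\Omega$. They expected the upper bound to be optimal, but not the lower bound \cite[Remark 1.5]{FR}. With Le Treust and Van Schaftingen \cite{FLRV}, they then reached the exponent $\frac16$ in the lower bound, in a setting which allows any dimension, an electric potential and a Robin condition. To our knowledge these are the best available estimates for $p>2$. The linear case $p=2$ is much better understood, see \cite{FH,HK}.

One obstacle to finer asymptotics is the model problem $\lambda^{[0]}(p)$. Esteban and Lions \cite{EL} showed that it has minimizers, but these are a priori complex-valued, so the usual symmetrization does not apply. Bonheure, Nys and Van Schaftingen \cite{BNVS} proved symmetry and uniqueness when the field is weak compared with an added constant potential, a regime which excludes the purely magnetic case. Dolbeault, Esteban, Laptev and Loss \cite{DELL} estimated the constant and studied numerically the stability of the radial solution. We will prove that the minimizers are radial, unique and non-degenerate, up to the invariances of the problem. They are generated by a positive radial solution $U$ of
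\begin{equation}\label{eqU}
-\Delta U+\frac{r^2}{4}U=U^{p-1}\quad\text{on }\R^2,\qquad r=|\y|.
\end{equation}

Our first tool is a rearrangement inequality for fields that are bounded below. It rests on the idea of Erd\H{o}s \cite{Erdos} of estimating the flux through the level sets of $|\psi|$, which we combine with a level-dependent form of an inequality of Loss and Thaller \cite{LT}. The comparison with a Gaussian that follows is close in spirit to \cite{NT}. For a constant field, a related rearrangement is used by Wu and Zhang \cite{WZ} for the magnetic Pekar functional, and we claim no priority for that case of Proposition~\ref{rearr}. Our second tool is the identity \eqref{squares}, which writes the non-radial part of the Hessian at $U$ as a sum of squares. It makes possible a finite-dimensional reduction in the tradition of \cite{FW}, which replaces the partitions of unity of \cite{FR,FLRV}. Within the class of \emph{real radial} functions, uniqueness and non-degeneracy for \eqref{eqU} are known \cite{HO,SW13,SW16}. We include short proofs of the cases that we need.

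\subsection{Results}
Our first theorem is the optimal form of \eqref{FRbound}. We denote by $\Omega^*$ the disc with the same area as $\Omega$ (the plane, if this area is infinite).

\begin{theorem}\label{theo1}
Let $p\geq2$ and let $\Omega$ be any open set on which $\B\geq b_0>0$. Then, for every $h>0$,
\[
\lambda(\Omega,\A,p,h)\geq\lambda(\Omega^*,b_0\A^0,p,h)\geq\lambda^{[0]}(p)\,b_0^{\frac2p}h^{2-\frac2p}.
\]
If moreover $\Omega$ is bounded, $\A$ is smooth on $\overline\Omega$ and $\B$ takes the value $b_0$ in $\Omega$, then there is $C>0$ such that, for $h$ small enough,
\[
0\leq\rho(h)\leq Ch.
\]
\end{theorem}

The second theorem describes $\mu(h)$ to all orders, without any non-degeneracy assumption on the minima of $\B$. We let
\[
\cM=\{\x\in\overline\Omega:\B(\x)=b_0\},\qquad L_h(\x)=\sqrt{\frac{\B(\x)}{h}}\,\dist(\x,\complement\Omega),\qquad \kappa_p=\frac{\int_{\R^2}r^4U^2\dx\y}{16\int_{\R^2}U^p\dx\y}.
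\]

\begin{theorem}\label{theo2}
Let $p>2$. Assume that $\Omega$ is bounded, that $\A$ is smooth on $\overline\Omega$ and that $\B>0$ on $\overline\Omega$. There are functions $\Lambda_j$, $j\geq0$, each equal to $\B^{\frac2p-j}$ times a polynomial in $(\partial^\alpha\B/\B)_{1\leq|\alpha|\leq2j}$ depending only on $p$, with
\[
\Lambda_0=\lambda^{[0]}(p)\B^{\frac2p},\qquad \Lambda_1=\Lambda_0\left(\kappa_p\frac{\Delta\B}{\B^2}+\kappa_p'\frac{|\nabla\B|^2}{\B^3}\right)
\]
for some $\kappa'_p\in\R$, such that the following holds for every integer $n\geq0$.
\begin{enumerate}[\rm(i)]
\item If $\cM\subset\Omega$, then
\[
\mu(h)=\min_{\overline\Omega}\sum_{j=0}^nh^j\Lambda_j+\cO(h^{n+1}).
\]
\item If $\Omega$ is of class $\mathcal C^2$, then, whatever the set $\cM$, there is $C>0$ such that for small $h$
\[
\min_{\overline\Omega}E_n^--Ch^{n+1}\leq\mu(h)\leq\min_{\overline\Omega}E_n^++Ch^{n+1},
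\]
where
\[
E_n^\pm=\sum_{j=0}^nh^j\Lambda_j+\exp\Big(-\tfrac12L_h^2\pm C(1+L_h)\Big).
\]
If in addition $\Omega$ is simply connected and $\B$ is constant, this holds for $n=0$ without the terms $\pm Ch^{n+1}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Under the assumptions of Theorem \ref{theo2}, the following holds as $h\to0$.
\begin{enumerate}[\rm(i)]
\item If $\cM\subset\Omega$, then
\[
\rho(h)=\frac{\kappa_p}{b_0^2}\Big(\min_{\cM}\Delta\B\Big)h+o(h).
\]
If these minima are non-degenerate, the coefficient of $h$ is positive and $\rho(h)$ has a complete asymptotic expansion in integer powers of $h$.
\item If $\Omega$ is of class $\mathcal C^2$ and $\nu=\min_\cM|\nabla\B|>0$, so that $\cM\subset\partial\Omega$, then
\[
\rho(h)\sim\frac{2\nu}{p\,b_0^{3/2}}\sqrt{h|\ln h|}.
\]
\item If $\Omega$ is simply connected and of class $\mathcal C^2$, with inradius $R_\Omega$, and $\B\equiv b_0$, then
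\[
\ln\rho(h)=-\frac{b_0R_\Omega^2}{2h}+\cO(h^{-\frac12}).
\]
\end{enumerate}
\end{corollary}

\begin{remark}
By (i) and (iii), both bounds $0\leq\rho(h)\leq Ch$ are optimal on the scale of powers of $h$. In particular the upper bound in \eqref{FRbound} is not. The geometric quantities also differ from those of the linear case. For $p=2$, the second term at a non-degenerate well involves $(\mathsf{Tr}\sqrt{\mathsf{Hess}\,\B})^2$ instead of $\Delta\B$ \cite{HK}, and the exponential rate for a constant field is given by the torsion function \cite{HPS}. Point (iii) is a magnetic analog of a theorem of Ni and Wei \cite{NW}.
\end{remark}

Our last result concerns a field vanishing along a curve. In this case \cite[Theorem~1.8]{FR} places the relative remainder between $-Ch^{\frac1{33}}$ and $Ch^{\frac13}$.

\begin{theorem}\label{theo3}
Let $p>2$. Assume that $\Omega$ is bounded, that $\A$ is smooth on $\overline\Omega$, and that the zero set of $\B$ in $\overline\Omega$ is a smooth simple closed curve $\Gamma\subset\Omega$ with $\gamma_0=\min_\Gamma|\nabla\B|>0$. Let $\mu_0=\lambda^{[1]}(p)\gamma_0^{\frac4{3p}}$. Then
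\[
h^{\frac4{3p}-2}\lambda(\Omega,\A,p,h)=\mu_0-\mathfrak c\,h^{\frac13}+o(h^{\frac13}),
\]
where $\mathfrak c\in[0,+\infty)$ is defined in \eqref{defc}. Moreover the left-hand side is at most $\mu_0+Ch^{\frac23}$ for small $h$.
\end{theorem}

\begin{remark}
We do not know whether $\mathfrak c$ can be positive. Thus, for a vanishing field, we do not determine the exact order of the remainder.
\end{remark}

\subsection{Organization of the paper}
Section \ref{Models} contains the rearrangement inequality, the analysis of the model problem and a decay estimate which is uniform with respect to the field. The upper bounds are proved in Section \ref{Upper}. The lower bounds and Corollary \ref{cor} are proved in Section \ref{Lower}. Appendix \ref{App} recalls the uniqueness argument for \eqref{eqU}.

\section{Minimizers of the model and exponential decay}\label{Models}

We use polar coordinates $(r,\theta)$ for $\y$ and the real pairing $\langle f,g\rangle=\Re\int f\cdot\overline g$. Unless stated otherwise, integrals are taken over $\R^2$, and $t_\pm=\max(\pm t,0)$. We write $Q_0=Q_{\A^0}$ and $R_0(v)=Q_0(v)/\|v\|_p^2$. The form domain $\cH$ of $Q_0$ is equipped with the norm $\|v\|_\cH=Q_0(v)^{1/2}\geq\|v\|_2$, and the associated operator is
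\[
H_0=-\Delta-i\partial_\theta+\frac{r^2}4.
\]
The magnetic translations $\tau_\z v(\y)=e^{-i\A^0(\z)\cdot\y}v(\y-\z)$ preserve $Q_0$ and the $\sL^p$-norms.

\subsection{A rearrangement inequality}

\begin{proposition}\label{rearr}
Let $\psi\in\mathcal C^1(\R^2)\cap\sL^2(\R^2)$ be non-zero and tend to $0$ at infinity. Assume that $Q_\A(\psi)<\infty$ and that, on the set $\{\psi\neq0\}$, $\psi$ and $\A$ are smooth and $\B\geq1$. Let $u=|\psi|$ and let $u_*$ be its symmetric decreasing rearrangement. There is a radial function $v\geq0$ such that:
\begin{enumerate}[\rm(i)]
\item $e^{r^2/4}v$ is non-increasing and $\{v>0\}\subset\{u_*>0\}$;
\item $Q_0(v)\leq Q_\A(\psi)$ and $\|v\|_2=\|\psi\|_2$;
\item for $p>2$, $\|v\|_p\geq\|\psi\|_p$, with equality only if $v=u_*$.
\end{enumerate}
Moreover, if $Q_0(u_*)=Q_\A(\psi)$ and $u_*$ is $\mathcal C^1$ with $-u_*'>\frac r2u_*>0$ for $r>0$, then $u$ is a translate of $u_*$.
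\end{proposition}

\begin{proof}
\emph{Step 1: the flux through the level sets.} By \eqref{basic} and the P\'olya--Szeg\H{o} inequality, $u$ and $u_*$ belong to $\sH^1(\R^2)$. On $\{\psi\neq0\}$, the vector field $\mathbf a=\A+\Im(\nabla\psi/\psi)$ has curl $\B$, and
\[
|(-i\nabla+\A)\psi|^2=|\nabla u|^2+u^2|\mathbf a|^2.
\]
Let $m(t)$ be the area of $\{u>t\}$. By Sard's theorem, for almost every $t>0$ this set is smooth, and its closure is a compact subset of $\{\psi\neq0\}$. Stokes' formula then gives
\begin{equation}\label{flux}
\int_{\{u=t\}}|\mathbf a|\dx s\geq\int_{\{u>t\}}\B\geq m(t).
\end{equation}
Let $g:[0,\infty)\to[0,1]$ be a Borel function and $G(t)=\int_0^t\sqrt{1-g^2}$. We have $u^2|\mathbf a|^2\geq2g(u)u|\mathbf a||\nabla u|-g(u)^2|\nabla u|^2$. With the coarea formula and \eqref{flux}, this gives
\[
Q_\A(\psi)\geq\int|\nabla G(u)|^2+\int_0^\infty2t\,g(t)m(t)\dx t.
\]
We apply the P\'olya--Szeg\H{o} inequality to $G(u)$, whose rearrangement is $G(u_*)$, and we rewrite the last term by the coarea formula for $u_*$:
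\begin{equation}\label{withg}
Q_\A(\psi)\geq\int\Big\{\big(1-g(u_*)^2\big)|u_*'|^2+g(u_*)\,r\,u_*|u_*'|\Big\}.
\end{equation}

\emph{Step 2: the choice of $g$.} Let $r_t=\sqrt{m(t)/\pi}$. We take
\[
g(t)=\min\left(1,\frac{t\,r_t}{2|u_*'(r_t)|}\right)
\]
if $u_*'(r_t)$ exists and is negative, and $g(t)=1$ otherwise. If $u_*'(r)<0$ and $t=u_*(r)$, then $r_t=r$. Hence the integrand of \eqref{withg} equals $ru_*|u_*'|+(|u_*'|-\frac r2u_*)_+^2$ almost everywhere. For any radial, non-increasing, locally absolutely continuous $w\geq0$ in $\sL^2(\R^2)$, the coarea formula gives $\int rw|w'|=\int w^2$, and therefore also
\begin{equation}\label{gsr}
Q_0(w)=\int\Big\{w'^2+\frac{r^2}4w^2\Big\}=\int w^2+\int e^{-r^2/2}\big|(e^{r^2/4}w)'\big|^2.
\end{equation}
Setting $f=e^{r^2/4}u_*$, we have obtained
\begin{equation}\label{relaxed}
Q_\A(\psi)\geq\int u_*^2+\int e^{-r^2/2}(f')_-^2.
\end{equation}

\emph{Step 3: removing the increasing part of $f$.} Let $k(r)=\int_0^r(f')_+$, which is finite because $f'\leq\frac r2f$. For $s\geq0$, let
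\[
v_s=e^{-r^2/4}(f-k+s)_+.
\]
We have $v_0\leq u_*$ and $v_s\leq u_*+se^{-r^2/4}$. The norm $\|v_s\|_2$ is continuous and unbounded in $s$, so we can fix $s$ such that $v=v_s$ satisfies $\|v\|_2=\|u_*\|_2$. Since $(f-k)'=-(f')_-$, the function $e^{r^2/4}v$ is non-increasing, and (ii) follows from \eqref{gsr} and \eqref{relaxed}.

If we had $k<s$ on all of $\{u_*>0\}$, we would get $\|v\|_2>\|u_*\|_2$. So there is $r_0\geq0$ with $u_*(r_0)>0$ and $k(r_0)=s$. Then $v\geq u_*$ for $r\leq r_0$ and $v\leq u_*$ for $r\geq r_0$, which completes (i). By convexity of $t\mapsto t^{p/2}$,
\[
\int(v^p-u_*^p)\geq\frac p2\int u_*^{p-2}(v^2-u_*^2)=\frac p2\int\big(u_*^{p-2}-u_*(r_0)^{p-2}\big)(v^2-u_*^2)\geq0,
\]
and the first inequality is strict unless $v=u_*$. This is (iii).

\emph{Step 4: the last assertion.} Under its assumptions, the right-hand side of \eqref{relaxed} is $Q_0(u_*)=Q_\A(\psi)$. So the P\'olya--Szeg\H{o} inequality is an equality for $G(u)$. It is then also an equality for the compactly supported function $w=(G(u)-\delta)_+$, for every small $\delta>0$, since it holds for both $w$ and $\min(G(u),\delta)$. Now $g$ is continuous and less than $1$ on $(0,\max u)$. Hence $G$ is increasing there, and $\nabla w_*\neq0$ on $\{0<w_*<\max w\}$. Under these conditions, the theorem of Brothers and Ziemer \cite[Theorem 1.1]{BZ} states that $w$ is a translate of $w_*$. Its center is the maximum point of $u$, which does not depend on $\delta$, and we let $\delta\to0$.
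\end{proof}

\subsection{Symmetry and uniqueness}
In the rest of this section, $p>2$. We will use the comparison functions $S_k=r^ke^{-r^2/4}$, which satisfy
\begin{equation}\label{Sk}
\Big(-\Delta+\frac{r^2}4\Big)S_k=\Big(k+1-\frac{k^2}{r^2}\Big)S_k\qquad(r>0).
\end{equation}

\begin{proposition}\label{model}
There is a smooth positive radial solution $U$ of \eqref{eqU} such that the minimizers of $R_0$ are exactly the functions $c\,\tau_\z U$, with $c\in\C\setminus\{0\}$ and $\z\in\R^2$. For $r>0$ it satisfies
\begin{equation}\label{propU}
-U'>\frac r2U,\qquad \frac{e^{-r^2/4}}{C(1+r)}\leq U\leq Ce^{-r^2/4}.
\end{equation}
\end{proposition}

\begin{proof}
Minimizers exist by \cite{EL}. Let $\psi$ be one of them, normalized by $\|\psi\|_p^{p-2}=\lambda^{[0]}(p)$, so that $H_0\psi=|\psi|^{p-2}\psi$. Local elliptic estimates, which are uniform thanks to the magnetic translations, show that $\psi$ is $\mathcal C^2$, tends to $0$ at infinity and is smooth where it does not vanish.

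The function $v$ given by Proposition \ref{rearr} must be a minimizer with the same energy and the same $\sL^p$-norm. Hence $v=u_*$, and we call this function $U$. It solves \eqref{eqU}, so it is positive by the maximum principle, and smooth. The function $f=e^{r^2/4}U$ is non-increasing. Thus $U$ is strictly decreasing and $U\leq U(0)e^{-r^2/4}$. By Lemma \ref{unique}, $U$ does not depend on $\psi$. The lower bound on $U$ follows by comparison with the subsolution $S_{-1}$ on $\{r\geq1\}$.

The function $\Theta=re^{-r^2/2}f'$ is non-positive, and \eqref{eqU} reads
\[
\Theta'=re^{-r^2/2}(1-U^{p-2})f.
\]
If $\Theta(r_1)=0$ for some $r_1>0$, then $\Theta'(r_1)=0$, so $U(r_1)=1$ and $\Theta'>0$ on $(r_1,\infty)$. This contradicts $\Theta\leq0$. Hence $f'<0$, which is the first inequality of \eqref{propU}.

By the last assertion of Proposition \ref{rearr}, after a magnetic translation we have $\psi=Ue^{i\varphi}$, with $\varphi$ real and smooth on $\R^2$. Since $2\A^0\cdot\nabla\varphi=\partial_\theta\varphi$ has zero mean on circles,
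\[
Q_0(\psi)=Q_0(U)+\int U^2|\nabla\varphi|^2,
\]
and $\varphi$ is constant.
\end{proof}

\subsection{Non-degeneracy}
We introduce the real-linear operator and the quadratic form
\[
\mathscr Lw=H_0w-U^{p-2}w-(p-2)U^{p-2}\Re w,\qquad q(w)=\langle\mathscr Lw,w\rangle,
\]
as well as the spaces
\begin{gather*}
\cE=\mathsf{span}_\R\{U^{p-1},\,iU^{p-1},\,y_1U^{p-1},\,y_2U^{p-1}\},\\
\cN=\{w\in\cH:\langle e,w\rangle=0\text{ for all }e\in\cE\}.
\end{gather*}
Since $p>2$, $R_0$ is $\mathcal C^2$ on $\cH\setminus\{0\}$. A direct computation and the minimality of $U$ give
\begin{equation}\label{hess}
\mathrm d^2R_0(U)[w,w]=2\|U\|_p^{-2}q(w)\geq0\qquad\text{if }\langle U^{p-1},w\rangle=0.
\end{equation}

\begin{proposition}\label{nondeg}
There is $c>0$ such that $q(w)\geq c\|w\|_\cH^2$ for all $w\in\cN$.
\end{proposition}

\begin{proof}
The form $Q_0-q$ is continuous along weakly convergent sequences of $\cH$. By \eqref{hess}, it is therefore enough to show that $w\in\cN$ and $q(w)=0$ imply $w=0$. For $m\geq0$, let $\cH_m$ consist of the functions containing only the angular modes $e^{\pm im\theta}$. These subspaces are orthogonal for $Q_0$ and for $q$, and the projections onto them preserve $\cN$. So we may assume $w\in\cH_m$. Let
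\[
L_+=-\Delta+\frac{r^2}4-(p-1)U^{p-2},\qquad L_-=-\Delta+\frac{r^2}4-U^{p-2}.
\]

\emph{The case $m\geq1$.} The involution $w\mapsto\overline{w(y_1,-y_2)}$ preserves $q$ and $\cN$, and the rotation of angle $\frac\pi{2m}$ exchanges its two eigenspaces in $\cH_m$. We may thus assume that
\[
w=U'(r)\zeta(r)\cos m\theta+iU(r)\xi(r)\sin m\theta,
\]
with $\zeta,\xi$ real. Suppose first that $\zeta,\xi\in\mathcal C_0^\infty(0,\infty)$. We have $L_-U=0$ and, by differentiating \eqref{eqU}, $(L_++r^{-2})U'=-\frac r2U$. Therefore
\begin{multline*}
\frac{q(w)}\pi=\int_0^\infty\Big\{U'^2\Big(\zeta'^2+\frac{m^2-1}{r^2}\zeta^2\Big)-\frac r2UU'\zeta^2\\
+U^2\Big(\xi'^2+\frac{m^2}{r^2}\xi^2\Big)+2mUU'\zeta\xi\Big\}r\dx r,
\end{multline*}
where the last term comes from $-i\partial_\theta$. With $\sigma=\frac r2\zeta$, integrations by parts give
\begin{align*}
\int_0^\infty U^2\Big(\sigma'^2+\frac{m^2}{r^2}\sigma^2\Big)r\dx r&=\int_0^\infty\Big\{\frac{r^2U^2}4\Big(\zeta'^2+\frac{m^2-1}{r^2}\zeta^2\Big)-\frac r2UU'\zeta^2\Big\}r\dx r,\\
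-2m\int_0^\infty U^2(\xi\sigma)'\dx r&=\int_0^\infty2mUU'\zeta\xi\,r\dx r.
\end{align*}
We deduce that
\begin{multline}\label{squares}
\frac{q(w)}\pi=\int_0^\infty\Big\{\Big(U'^2-\frac{r^2U^2}4\Big)\Big(\zeta'^2+\frac{m^2-1}{r^2}\zeta^2\Big)\\
+U^2\Big(\xi'-\frac mr\sigma\Big)^2+U^2\Big(\sigma'-\frac mr\xi\Big)^2\Big\}r\dx r.
\end{multline}
The first weight is positive by \eqref{propU}. On $\cH_m$, $Q_0$ is equivalent to the form of the harmonic oscillator, for which $\mathcal C_0^\infty(\R^2\setminus\{0\})$ is a core. By Fatou's lemma, \eqref{squares} thus holds for general $w$ with $\geq$ in place of $=$.

If $q(w)=0$, we get that $\zeta=0$ when $m\geq2$ and that $\zeta$ is constant when $m=1$. In the latter case, $\langle y_1U^{p-1},w\rangle=0$ forces $\zeta=0$. The last square then gives $\xi=0$.

\emph{The case $m=0$.} We use a classical oscillation argument (compare \cite{CGNT}). With $w=w_1+iw_2$, we have $q(w)=\langle L_+w_1,w_1\rangle+\langle L_-w_2,w_2\rangle$, and both terms are non-negative, so both vanish. As $U>0$ is the ground state of $L_-$, $w_2$ is a multiple of $U$. It is orthogonal to $U^{p-1}$, hence zero.

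Next, \eqref{eqU} gives
\begin{equation}\label{Lplus}
L_+U=-(p-2)U^{p-1},\qquad L_+(rU')=2U^{p-1}-r^2U.
\end{equation}
Since $w_1$ minimizes the form of $L_+$ on $\{U^{p-1}\}^\perp$, $L_+w_1$ is a multiple of $U^{p-1}$. Pairing with $U$ shows that $L_+w_1=0$. By \eqref{hess} and \eqref{Lplus}, $L_+$ has exactly one negative eigenvalue on radial functions. If $w_1\neq0$, it is therefore a second radial eigenfunction, and it changes sign exactly once, at some $r_1>0$. By \eqref{Lplus}, it is orthogonal to
\[
U\big(U^{p-2}-U(r_1)^{p-2}r^2/r_1^2\big).
\]
This function also changes sign exactly at $r_1$, which is a contradiction.
\end{proof}

The nonlinearity need not be smooth at $0$, so we will need correctors that are pointwise controlled by $U$. Let $\cP$ be the space of continuous functions $f$ having finitely many angular modes and satisfying $|f|\leq C(1+r)^CU$ for some $C$. It contains $\cE$, and it is stable under $\partial_\theta$ and under multiplication by polynomials.

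\begin{lemma}\label{solve}
For each $f\in\cP$ there is a unique $w\in\cN$ such that $\mathscr Lw-f\in\cE$. It belongs to $\cP$ and satisfies $|\nabla w|\leq C(1+r)^Ce^{-r^2/4}$.
\end{lemma}

\begin{proof}
Existence and uniqueness follow from Proposition \ref{nondeg} and the Lax--Milgram theorem. For large $m$, the component of $w$ in $\cH_m\subset\cN$ is annihilated by $\mathscr L$, so it vanishes. Let $W$ be the sum of the moduli of the finitely many angular modes of $w$, which are continuous by elliptic regularity. Kato's inequality, applied to each mode, gives
\[
\Big(-\Delta+\frac{r^2}4-C_1\Big)W\leq C_1S_{C_1}\qquad\text{on }\{r>1\}
\]
for some $C_1>0$. For $k=C_1+1$ and $r\geq k$, \eqref{Sk} gives $(-\Delta+\frac{r^2}4-C_1)S_k\geq S_k$. The weak maximum principle, in an exterior region where $r^2>4C_1$, yields $W\leq CS_k$ there. With \eqref{propU} we get $w\in\cP$, and then $\Delta w\in\cP$ by the equation. The gradient bound follows from interior estimates on discs of radius $(1+r)^{-1}$.
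\end{proof}

\subsection{Uniform exponential decay}
The next lemma is an Agmon estimate. It does not require the nonlinear potential to be small anywhere, because the optimality of the Sobolev constant provides the necessary gap.

\begin{lemma}\label{decay}
Let $\mathcal U\subset\R^2$ be open and let $\A$ be smooth on $\R^2$. Assume that $\lambda(\mathcal U,\A,2,1)\geq C_0^{-1}$ and $\lambda=\lambda(\mathcal U,\A,p,1)\leq C_0$. If $v$ is a minimizer for $\lambda$ with $\|v\|_p=1$, there is $\z\in\mathcal U$ such that
\[
\int e^{2\eta|\y-\z|}\big(|v|^2+|(-i\nabla+\A)v|^2\big)\dx\y\leq C,
\]
where $\eta,C>0$ depend only on $p$ and $C_0$.
\end{lemma}

\begin{proof}
By \eqref{basic}, $|v|$ is bounded in $\sH^1(\R^2)$. Summing the Sobolev inequality over a paving by unit squares $S$, we get $1\leq C\sup_S\|v\|_{\sL^p(S)}^{p-2}$. So there is $\z\in\mathcal U$ such that the disc $D(\z,2)$ carries a mass $\int_{D(\z,2)}|v|^p\geq m_0$, where $m_0\in(0,1)$ depends only on $p$ and $C_0$.

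Let $\Phi$ be real, bounded, Lipschitzian and zero on $D(\z,2)$. We test the Euler--Lagrange equation with $\Phi^2v$ and use H\"older's inequality:
\[
Q_\A(\Phi v)-\|v\nabla\Phi\|_2^2=\lambda\int|v|^{p-2}|\Phi v|^2\leq(1-m_0)^{1-\frac2p}\lambda\|\Phi v\|_p^2.
\]
Since $\lambda\|\Phi v\|_p^2\leq Q_\A(\Phi v)$, we get $\delta\,Q_\A(\Phi v)\leq\|v\nabla\Phi\|_2^2$ with $\delta=1-(1-m_0)^{1-2/p}>0$. For
\[
\Phi=\min\big(1,(|\y-\z|-2)_+\big)e^{\eta\min(|\y-\z|,R)},
\]
we have $\|v\nabla\Phi\|_2^2\leq2\eta^2C_0\,Q_\A(\Phi v)+C$. If $4\eta^2C_0=\delta$, then $Q_\A(\Phi v)$, $\|\Phi v\|_2$ and $\|v\nabla\Phi\|_2$ are bounded independently of $R$. It remains to let $R\to\infty$.
\end{proof}

We call a family of functions \emph{localized} if $\int e^{\eta r}(|v|^2+|\nabla v|^2)$ is bounded on it for some $\eta>0$. Such a family is bounded in $\cH$, and it is relatively compact in $\sL^p$ and in every polynomially weighted $\sL^2$ space.

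\section{Upper bounds}\label{Upper}

For $\x\in\R^2$ and $\eps>0$, we let
\[
T_\x\psi(\y)=\exp\Big(\frac ih\int_0^1\A(\x+t\eps\y)\cdot\eps\y\dx t\Big)\psi(\x+\eps\y).
\]
This is a dilation combined with the change to the Poincar\'e gauge at $\x$. For $v=T_\x\psi$,
\begin{equation}\label{scaling}
\frac{\mathcal Q_{h,\A}(\psi)}{\|\psi\|_p^2}=h^2\eps^{-\frac4p}\frac{Q_{\mathcal A}(v)}{\|v\|_p^2},\qquad\mathcal A(\y)=\frac{\eps^2}h\,\y^\perp\int_0^1t\,\B(\x+t\eps\y)\dx t.
\end{equation}

\subsection{Non-vanishing magnetic field}
Let $V$ be a compact neighborhood of $\overline\Omega$ on which $\B>0$. For $\x\in V$ we take $\eps=\sqrt{h/\B(\x)}$. The prefactor in \eqref{scaling} is then $h^{2-\frac2p}\B(\x)^{\frac2p}$. We have $\mathcal A=\omega\,\y^\perp$, where $\omega$ is bounded and
\begin{equation}\label{omega}
\omega=\frac12+\sum_{k=1}^K\frac{\eps^k\beta_k}{k+2}+\cO(\eps^{K+1}r^{K+1}),\qquad\beta_k(\y)=\sum_{|\alpha|=k}\frac{\partial^\alpha\B(\x)}{\alpha!\,\B(\x)}\y^\alpha.
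\end{equation}
The rescaled domain contains the disc $D(0,L_h(\x))$. We let $\chi_L=\min(1,(L-r)_+)$.

\subsubsection{The upper bound in Theorem \ref{theo1}}
Let $\x\in\Omega$ be a minimum point of $\B$. Then $\beta_1=0$, so that $\omega^2=\frac14+\cO(hr^2)$, and $L=L_h(\x)\geq ch^{-1/2}$. We take $v=\chi_LU$, where for $p=2$ the function $U$ stands for the minimizer $e^{-r^2/4}$. Since $v$ is real,
\[
Q_{\mathcal A}(v)=\int\big\{|\nabla v|^2+\omega^2r^2v^2\big\}=Q_0(U)+\cO(h),\qquad\|v\|_p=\|U\|_p+\cO(h^\infty).
\]
Hence $\rho(h)\leq Ch$.

\subsubsection{Approximate minimizers}
From now on $p>2$. In order to work in the fixed space $\cH$, we truncate the perturbation. Let $\chi$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and let
\[
\tilde\omega=\frac12+\chi(\eps^{\frac14}r)\Big(\omega-\frac12\Big),\qquad\tilde Q=Q_{\tilde\omega\y^\perp},\qquad\tilde R(v)=\frac{\tilde Q(v)}{\|v\|_p^2}.
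\]
The estimates below are uniform for $\x\in V$. On any localized family,
\begin{equation}\label{trunc}
Q_{\mathcal A}(v)=\tilde Q(v)+\cO(h^\infty).
\end{equation}
Since $|\tilde\omega\y^\perp-\A^0|\leq C\eps^{1/2}$, we also have
\begin{equation}\label{close}
|\tilde Q-Q_0|\leq C\eps^{\frac12}Q_0\quad\text{on }\cH.
\end{equation}
In particular $\tilde R\to R_0$ in the $\mathcal C^2$ sense on a neighborhood of $U$.

\begin{proposition}\label{quasi}
There are functions $\Lambda_j$ of the form stated in Theorem \ref{theo2} with the following property. For each $n\geq0$, each $\x\in V$ and small $h$, there is $v_n\in U+\cN$ such that:
\begin{enumerate}[\rm(a)]
\item $|v_n-U|\leq C\eps(1+r)^CU$ and $|\nabla(v_n-U)|\leq C\eps(1+r)^Ce^{-r^2/4}$;
\item $\mathrm d\tilde R(v_n)=\langle e+e',\cdot\rangle$, with $e$ bounded in $\cE$ and $\|e'\|_2\leq Ch^{n+1}$;
\item $\B(\x)^{\frac2p}\tilde R(v_n)=\sum_{j=0}^nh^j\Lambda_j(\x)+\cO(h^{n+1})$.
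\end{enumerate}
\end{proposition}

\begin{proof}
Let $K=2n+1$. We look for $v_n$ in the form $v=U+\sum_{k=1}^K\eps^kw_k$, with $w_k\in\cN\cap\cP$ as in Lemma \ref{solve}, so that (a) will hold. We have $\mathrm d\tilde R(v)=2\|v\|_p^{-2}\langle\mathcal G(v),\cdot\rangle$, where
\[
\mathcal G(v)=\big(-\Delta-2i\tilde\omega\partial_\theta-i(\partial_\theta\tilde\omega)+\tilde\omega^2r^2\big)v-\frac{\tilde Q(v)}{\|v\|_p^p}|v|^{p-2}v.
\]
Let us expand each term in powers of $\eps$. We have $\eps r^4\geq1$ wherever $\tilde\omega\neq\omega$. Hence $\tilde\omega$ has the expansion \eqref{omega} with a remainder $\cO(\eps^{K+1}(1+r)^C)$, and this expansion can be differentiated in $\theta$.

Next, the functions $|1+z|^{p-2}(1+z)$ and $|1+z|^p$ are smooth near $z=0$. On all of $\C$, they differ from their Taylor polynomials of degree $K$ in $(z,\overline z)$ by at most $C(|z|^{K+1}+|z|^{K+p})$. We apply this to $z=v/U-1=\cO(\eps(1+r)^C)$. It follows that $|v|^{p-2}v$ has an expansion with coefficients in $\cP$ and remainder $\cO(\eps^{K+1}(1+r)^CU^{p-1})$. Likewise, $\|v\|_p^p$ and $\tilde Q(v)$ have expansions with remainder $\cO(\eps^{K+1})$. Since $\langle U^{p-1},w_k\rangle=0$, the function $w_k$ does not enter their coefficients of order $k$. Altogether,
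\[
\mathcal G(v)=\sum_{k=1}^K\eps^k(\mathscr Lw_k-f_k)+\cO_{\sL^2}(\eps^{K+1}),
\]
where $f_k\in\cP$ is a polynomial expression in $\beta_1,\dots,\beta_k$ and $w_1,\dots,w_{k-1}$.

We define $w_k$ recursively by applying Lemma \ref{solve} to $f_k$. Let us give weight $j$ to the coefficients of $\beta_j$. By induction, $w_k$ is a polynomial in these coefficients, homogeneous of weight $k$, whose own coefficients are functions depending only on $p$. The estimates are therefore uniform in $\x$, and (b) follows.

In the same way, $\tilde R(v)=\sum_{k=0}^K\eps^kP_k+\cO(\eps^{K+1})$, where $P_k$ is a polynomial of weight $k$ depending only on $p$, and $P_0=\lambda^{[0]}(p)$. The construction commutes with rotations of $\y$, so $P_k$ is rotation invariant. The rotation of angle $\pi$ multiplies $\beta_j$ by $(-1)^j$, hence $P_k=0$ for odd $k$. This proves (c) with $\Lambda_j=\B^{\frac2p-j}P_{2j}$.

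By rotation invariance, $P_2$ is a linear combination of $\Delta\B/\B$ and $|\nabla\B|^2/\B^2$. To find the first coefficient, we may suppose that $\beta_1=0$. Then $w_1=0$, and $w_2$ does not contribute to $P_2$ because $\mathrm dR_0(U)=0$. The coefficient of $\eps^2$ in $\omega^2$ is $\beta_2/4$, and the angular mean of $\beta_2$ is $r^2\Delta\B(\x)/(4\B(\x))$. Since $\int U^p=\lambda^{[0]}(p)\|U\|_p^2$, we obtain
\[
P_2=\frac{\Delta\B(\x)}{16\,\B(\x)}\,\frac{\int r^4U^2}{\|U\|_p^2}=\lambda^{[0]}(p)\,\kappa_p\frac{\Delta\B(\x)}{\B(\x)}.\qedhere
\]
\end{proof}

\subsubsection{The upper bounds in Theorem \ref{theo2}}
Let $\x\in\overline\Omega$, $L=L_h(\x)$ and $w=(\chi_L-1)v_n$. The function $w$ is supported in $\{r\geq L-1\}$. By (a) and the Gaussian decay of $U$ and $U'$,
\[
\|w\|_\cH^2+|\langle e,w\rangle|\leq \exp\big(-\tfrac12L^2+C(1+L)\big).
\]
If $L\geq L_0$, with $L_0$ fixed and large, we can apply Taylor's formula to $\tilde R(v_n+w)$. We use $v_n+w=\chi_Lv_n$ as a test function in \eqref{scaling}. With (b), (c) and \eqref{trunc}, we get
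\begin{equation}\label{upper}
\mu(h)\leq\sum_{j=0}^nh^j\Lambda_j(\x)+\exp\big(-\tfrac12L^2+C(1+L)\big)+Ch^{n+1}.
\end{equation}
Applied at fixed points of $\Omega$, this gives
\begin{equation}\label{rough}
\limsup_{h\to0}\mu(h)\leq\lambda^{[0]}(p)\,b_0^{\frac2p}.
\end{equation}
After increasing $C$, \eqref{upper} is therefore also true when $L<L_0$. This is the upper bound in (ii), and we have not used any regularity of $\partial\Omega$.

If $\cM\subset\Omega$, the minimum points of $\sum_{j\leq n}h^j\Lambda_j$ approach $\cM$. At these points $L\geq ch^{-1/2}$, which gives the upper bound in (i). Finally, if $\B$ is constant and $\Omega$ is simply connected, a change of gauge lets us take $\A=b_0\A^0$ on $\R^2$. Then $\omega=\tilde\omega=\frac12$ and $v_n=U$, so that the error $Ch^{n+1}$ does not appear.

\subsection{Vanishing magnetic field}
Under the assumptions of Theorem \ref{theo3}, we take $\x\in\Gamma$ and $\eps=h^{1/3}$. The prefactor in \eqref{scaling} is $h^{2-\frac4{3p}}$, and $\mathcal A=\mathcal A_1^\x+\eps\mathcal A_2^\x+\cO(\eps^2r^4)$ with
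\[
\mathcal A_1^\x=\tfrac13\big(\nabla\B(\x)\cdot\y\big)\y^\perp,\qquad\mathcal A_2^\x=\tfrac18\,\mathsf{Hess}\,\B(\x)(\y,\y)\,\y^\perp.
\]
On any localized family we thus have
\begin{equation}\label{van}
Q_{\mathcal A}(v)=Q_{\mathcal A_1^\x}(v)+\eps\,\ell(\x,v)+\cO(\eps^2),\qquad\ell(\x,v)=2\big\langle\mathcal A_2^\x v,(-i\nabla+\mathcal A_1^\x)v\big\rangle.
\end{equation}
The field of $\mathcal A_1^\x$ is $\nabla\B(\x)\cdot\y$, so that by scaling
\[
\lambda(\R^2,\mathcal A_1^\x,p,1)=\lambda^{[1]}(p)|\nabla\B(\x)|^{\frac4{3p}}\geq\mu_0.
\]
This infimum is attained \cite[Proposition 2.7]{FR}. As $\lambda^{[1]}(2)>0$, each minimizer decays exponentially by Lemma \ref{decay}. Let $\mathcal K$ be the set of pairs $(\x,v)$ such that $\x\in\Gamma$, $|\nabla\B(\x)|=\gamma_0$ and $v$ is a minimizer with $\|v\|_p=1$. We set
\begin{equation}\label{defc}
\mathfrak c=-\inf_{\mathcal K}\ell.
\end{equation}
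For $(\x,v)\in\mathcal K$, the test function $\chi_Lv$ with $L=\dist(\x,\complement\Omega)/\eps$ gives
\begin{equation}\label{upvan}
h^{\frac4{3p}-2}\lambda(\Omega,\A,p,h)\leq\mu_0+\eps\,\ell(\x,v)+C_v\,\eps^2.
\end{equation}
Now $\mathcal A_1^\x$ is even and $\mathcal A_2^\x$ is odd. The map $v\mapsto\overline{v(-\,\cdot)}$ therefore preserves $\mathcal K$ and changes the sign of $\ell$. So some pair satisfies $\ell(\x,v)\leq0$. This proves that $\mathfrak c\geq0$, as well as the last assertion of Theorem \ref{theo3}. We will see below that $\mathfrak c$ is finite.

\section{Lower bounds}\label{Lower}

\subsection{Lower bound: non-vanishing magnetic field}

\subsubsection{End of the proof of Theorem \ref{theo1}}
A dilation by $\sqrt{h/b_0}$ reduces the statement to $h=b_0=1$. For $\psi\in\mathcal C_0^\infty(\Omega)\setminus\{0\}$, Proposition \ref{rearr} provides $v\in\sH^1$, compactly supported in $\Omega^*$, such that $R_0(v)\leq Q_\A(\psi)/\|\psi\|_p^2$. This is the first inequality. The second one follows from $\Omega^*\subset\R^2$.\qed

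\subsubsection{Centering the minimizers}
We now work under the assumptions of Theorem \ref{theo2}, with $\eps=\sqrt{h/\B(\x)}$ in the definition of $T_\x$.

\begin{lemma}\label{center}
Consider a sequence of values of $h$ tending to $0$, and corresponding minimizers $\psi_h$. Along a subsequence, there are $\x_h\in V$ and $c_h\in\C$ such that $\dist(\x_h,\cM)\to0$ and
\[
c_hT_{\x_h}\psi_h=U+w_h,\qquad w_h\in\cN,\qquad\|w_h\|_\cH\to0,
\]
the family $(U+w_h)$ being localized.
\end{lemma}

\begin{proof}
By \eqref{basic} and \eqref{rough}, Lemma \ref{decay} applies uniformly after a dilation by $\sqrt{h/b_0}$. It provides centers $\hat\x_h\in\Omega$. Let $\x_h(\z)=\hat\x_h+\sqrt{h/b_0}\,\z$, and let $v_h^\z$ be the positive multiple of $T_{\x_h(\z)}\psi_h$ whose $\sL^p$-norm is $\|U\|_p$. For bounded $\z$, these functions form a localized family. By \eqref{scaling}, \eqref{trunc} and \eqref{close},
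\[
\mu(h)=\B(\x_h(\z))^{\frac2p}R_0(v_h^\z)+o(1).
\]
With \eqref{rough}, this forces $\B(\x_h(\z))\to b_0$ and $R_0(v_h^\z)\to\lambda^{[0]}(p)$, uniformly for bounded $\z$. Thus, if $(\z_h)$ is bounded, a subsequence of $(v_h^{\z_h})$ converges in $\sL^p$, and weakly in $\cH$, to a minimizer of $R_0$. The convergence is strong in $\cH$ since the norms converge.

By Proposition \ref{model}, after extracting a subsequence and shifting $\hat\x_h$ by $\cO(\sqrt h)$, we may assume that $|v_h^0|\to U$ in $\sL^p$. If $\z_h\to\z$, then $|v_h^{\z_h}|\to U(\cdot+\z)$, so every limit point of $(v_h^{\z_h})$ equals $\tau_{-\z}U$ up to a constant phase. The $\R^2$-valued functional
\[
F(v)=\Re\frac{\int\y\,U^{p-1}v}{\int U^{p-1}v}
\]
does not depend on this phase. Consequently the continuous maps $\z\mapsto F(v_h^\z)$ converge, uniformly near $0$, to
\[
F(\tau_{-\z}U)=-\frac\z p+\cO(|\z|^2).
\]
By Brouwer's theorem they have zeros $\z_h\to0$. We take $\x_h=\x_h(\z_h)$ and choose $c_h$ so that $\int U^{p-1}w_h=0$. Then $F(U+w_h)=0$ says that $w_h\in\cN$, and $w_h\to0$ in $\cH$.
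\end{proof}

\subsubsection{End of the proof of Theorem \ref{theo2}}
It suffices to prove the lower bounds for small $h$ along the subsequences given by Lemma \ref{center}, with constants that do not depend on the sequence.

By Proposition \ref{nondeg}, \eqref{hess} and \eqref{close}, $\tilde R$ is uniformly convex on a fixed ball around $U$ in $U+\cN$. Let $v_n$ be the function of Proposition \ref{quasi} at $\x=\x_h$, and let $d_h=U+w_h-v_n\in\cN$. Since $\langle e,d_h\rangle=0$, property (b) gives
\[
\tilde R(U+w_h)\geq\tilde R(v_n)-Ch^{n+1}\|d_h\|_\cH+c\|d_h\|_\cH^2.
\]
With \eqref{scaling}, \eqref{trunc} and (c), we infer that
\begin{equation}\label{lower}
\mu(h)\geq\sum_{j=0}^nh^j\Lambda_j(\x_h)+c\|d_h\|_2^2-Ch^{n+1}.
\end{equation}
If $\cM\subset\Omega$, then $\x_h\in\Omega$ for small $h$, and (i) follows.

Assume now that $\Omega$ is $\mathcal C^2$, and let $L=L_h(\x_h)$. Each point of $\complement\Omega$ lies in a closed disc of fixed radius contained in $\complement\Omega$. So there is a unit disc $D\subset D(0,L+2)$ on which $U+w_h=0$. Since $w_h\to0$, we have $L\to\infty$, and in particular $\x_h\in\Omega$. If $L\leq|\ln h|$, then (a) gives $|d_h|=|v_n|\geq U/2$ on $D$, and by \eqref{propU}
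\begin{equation}\label{tail}
c\|d_h\|_2^2\geq\frac{c\pi}4U(L+2)^2\geq \exp\big(-\tfrac12L^2-C(1+L)\big).
\end{equation}
If $L>|\ln h|$, the right-hand side of \eqref{tail} is $\cO(h^\infty)$. In both cases \eqref{lower} yields $\mu(h)\geq E_n^-(\x_h)-Ch^{n+1}$.

When $\A=b_0\A^0$, we have $v_n=U$ and $\tilde R=R_0$. There is then no error term in \eqref{lower}, and \eqref{tail} holds for every $L$.\qed

\subsubsection{Proof of Corollary \ref{cor}}
(i) The minimum points of $\Lambda_0+h\Lambda_1$ approach $\cM$, so the minimum equals $\min\Lambda_0+h\min_\cM\Lambda_1+o(h)$. Since $\nabla\B=0$ on $\cM$, this gives the two-term formula.

If the minima are non-degenerate, then $\cM$ is finite and $\Delta\B>0$ on $\cM$. By the implicit function theorem, the minimum of $\sum_{j\leq n}h^j\Lambda_j$ near each point of $\cM$ is a smooth function of $h$ near $0$. Its Taylor coefficients of order at most $n$ do not change when $n$ is increased. We obtain one formal series for each point of $\cM$, and $\mu(h)$ is asymptotic to the smallest one in the lexicographic order.

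(ii) We use Theorem \ref{theo2} (ii) with $n=0$. On $\cM$ we have $\nabla\B=|\nabla\B|\,\mathbf n$, where $\mathbf n$ is the inward normal. Let $\x_0\in\cM$ satisfy $|\nabla\B(\x_0)|=\nu$ and let $\delta>0$. At the point $\x_0+(1+\delta)\sqrt{h|\ln h|/b_0}\,\mathbf n$, the exponential term of $E_0^+$ is $o(\sqrt h)$. Hence
\[
\min E_0^+\leq\lambda^{[0]}(p)\,b_0^{\frac2p}\Big(1+\big(1+\delta+o(1)\big)\frac{2\nu}{p\,b_0^{3/2}}\sqrt{h|\ln h|}\Big).
\]
Conversely, let $\x$ be a minimum point of $E_0^-$. As $E_0^-\leq E_0^+$, both $\B(\x)-b_0$ and the exponential term of $E_0^-(\x)$ are $\cO(\sqrt{h|\ln h|})$. Thus $\dist(\x,\cM)\to0$ and $L_h(\x)^2\geq(1-o(1))|\ln h|$. Integrating $\nabla\B$ from the nearest boundary point to $\x$, we get
\[
\B(\x)-b_0\geq(\nu-o(1))\,\dist(\x,\complement\Omega)\geq(\nu-o(1))\sqrt{h|\ln h|/b_0},
\]
which gives the matching lower bound.

(iii) This follows from the last sentence of Theorem \ref{theo2}, since $\max L_h=R_\Omega\sqrt{b_0/h}$.\qed

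\subsection{Lower bound: vanishing magnetic field}
We finish the proof of Theorem \ref{theo3}, with $\eps=h^{1/3}$. Under its assumptions, the linear eigenvalue satisfies $\lambda(\Omega,\A,2,h)\geq ch^{4/3}$ for small $h$ \cite{HM}. Together with \eqref{upvan}, this shows that Lemma \ref{decay} applies uniformly to a minimizer $\psi_h$ after a dilation by $\eps$. Let $\hat\x_h\in\Omega$ be the resulting center, and let $v$ be the $\sL^p$-normalized multiple of $T_{\hat\x_h}\psi_h$.

We first locate $\hat\x_h$. Since $|v|$ is bounded in $\sH^1$, the Gagliardo--Nirenberg inequality gives $\|v\|_2\geq c$. By the exponential decay, $\|\chi_Lv\|_2\geq c/2$ for a fixed large $L$, while $Q_{\mathcal A}(\chi_Lv)\leq C$. The rescaled field $\eps^{-1}\B(\hat\x_h+\eps\y)$ is uniformly Lipschitzian. The second inequality of \eqref{basic}, applied to $\chi_Lv$, therefore gives $|\B(\hat\x_h)|\leq C\eps$. So there is $\x_h\in\Gamma$ with $|\x_h-\hat\x_h|\leq C\eps$.

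The $\sL^p$-normalized multiples $v_h$ of $T_{\x_h}\psi_h$ thus form a localized family, and \eqref{van} gives
\[
h^{\frac4{3p}-2}\lambda(\Omega,\A,p,h)=Q_{\mathcal A_1^{\x_h}}(v_h)+\eps\,\ell(\x_h,v_h)+\cO(\eps^2)\geq\mu_0+\eps\,\ell(\x_h,v_h)-C\eps^2.
\]
As $\ell(\x_h,v_h)$ is bounded, comparison with \eqref{upvan} shows that $\mathfrak c$ is finite and that $Q_{\mathcal A_1^{\x_h}}(v_h)\to\mu_0$.

Any sequence $h\to0$ has a subsequence along which $\x_h\to\x$ and $v_h\to v_\infty$, weakly in an exponentially weighted $\sH^1$ space and strongly in $\sL^p$ and in the polynomially weighted $\sL^2$ spaces. By lower semicontinuity, $Q_{\mathcal A_1^\x}(v_\infty)\leq\mu_0$, so that $(\x,v_\infty)\in\mathcal K$. Moreover $\ell(\x_h,v_h)\to\ell(\x,v_\infty)\geq-\mathfrak c$. With \eqref{upvan}, this proves the two-term formula.\qed

\appendix
\section{Uniqueness for the radial equation}\label{App}
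The following statement is a special case of \cite{HO,SW13}. The proof is that of Shioji and Watanabe, which is short in our situation.

\begin{lemma}\label{unique}
For $p>2$, equation \eqref{eqU} has at most one positive radial $\mathcal C^2$ solution that is $\cO(e^{-r^2/4})$.
\end{lemma}

\begin{proof}
Let $\alpha=\frac{2p}{p+2}\in(1,2)$, $a=r^\alpha$, $b=a'/p$ and $c=b/r-b'-ar^2/4$. For such a solution $u$, the function
\[
J(u)=\tfrac12au'^2+buu'+\tfrac12cu^2+\tfrac1pau^p
\]
satisfies
\[
J(u)'=-\tfrac14\big(\alpha r^{\alpha+1}+(2-\alpha)^3r^{\alpha-3}\big)u^2<0.
\]
Integrating the equation shows that $u'$ has Gaussian decay. So $J(u)$ tends to $0$ at infinity, and $J(u)>0$.

Suppose that $u_1,u_2$ are two solutions with $u_1(0)<u_2(0)$. Let $w=u_2/u_1$ and $X=w^2J(u_1)-J(u_2)$. The terms containing $c$ cancel, so that $X(0^+)=0$. Moreover
\[
X'=2ww'J(u_1),\qquad(ru_1^2w')'=ru_1u_2\big(u_1^{p-2}-u_2^{p-2}\big).
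\]
In particular $w'<0$ for small $r>0$. At a first positive zero $r_1$ of $w'$, the first identity would give $X(r_1)<0$, and the second one $u_1(r_1)\geq u_2(r_1)$. But $w'(r_1)=0$ implies $X=\frac apu_2^2(u_1^{p-2}-u_2^{p-2})$ at $r_1$, and this is non-negative. So $w'<0$ on $(0,\infty)$, and $X$ is negative and decreasing. This contradicts $X\geq-J(u_2)\to0$. Hence any two solutions agree at the origin, and so they coincide.
\end{proof}

\end{document}
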